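\documentclass[11pt]{amsart}
\usepackage{amsfonts,amscd,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\mathbb CP}
\newcommand{\jr}{\hat J}
\newcommand{\is}{\jmath}
\newcommand{\ic}{\bar{\jmath}}
\newcommand{\bphi}{\bar{\varphi}}
\newcommand{\ddt}{\frac{\partial}{\partial t}\Big|_{t=0}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\di}{div}
\numberwithin{equation}{section}

\begin{document}

\title{A variational proof of the bitension formula for Hopf-tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 53C43}
\keywords{Biharmonic maps, biharmonic submanifolds, Hopf fibration}

\begin{abstract}
We give a short proof of the formula of Fetcu, Loubeau, Montaldo and
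Oniciuc which compares the bitension field of a submanifold of $\cp^n$
with that of its Hopf-tube in $\s^{2n+1}$. We derive it from the
Pythagorean splitting of the energy density of an equivariant map and
one integration by parts. No rough Laplacian, curvature tensor or
covariant derivative of a horizontal lift has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

The {\it energy} and the {\it bienergy} of a smooth map
$\varphi:(M,g)\to(N,h)$ are
$$
E(\varphi)=\frac12\int_M|d\varphi|^2,\qquad
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2,
$$
where $\tau(\varphi)=\trace\nabla d\varphi$ is the tension field. Their
critical points are the {\it harmonic} and the {\it biharmonic} maps.
For a compactly supported variation $\{\varphi_t\}$ of $\varphi$ with
variation field $W$, the first variation formulas of Eells and Sampson
\cite{ES} and of Jiang \cite{J} are
\begin{equation}\label{eq:first}
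\frac12\int_M\ddt|d\varphi_t|^2=-\int_M\langle\tau(\varphi),W\rangle,
\qquad
\frac12\int_M\ddt|\tau(\varphi_t)|^2=\int_M\langle\tau_2(\varphi),W\rangle.
\end{equation}
Here
$\tau_2(\varphi)=-\Delta^{\varphi}\tau(\varphi)
-\trace R^N(d\varphi,\tau(\varphi))d\varphi$
is the {\it bitension field}, with the conventions
$\Delta^\varphi=-\trace(\nabla^\varphi)^2$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A submanifold is called
biharmonic when its inclusion is.

The Hopf map $\pi:\s^{2n+1}\to\cp^n$ associates to a submanifold
$\bar M$ of $\cp^n$ its {\it Hopf-tube} $M=\pi^{-1}(\bar M)$. This
construction preserves minimality (see \cite{L}), but not
biharmonicity. In \cite{Z}, Zhang used it to find biharmonic
hypersurfaces and Lagrangian tori in $\cp^n$. Biharmonic Hopf cylinders
in other fibrations were studied, for example, in \cite{FO,I,O}. The
exact relation between the bitension fields of $\bar M$ and $M$, for an
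arbitrary $\bar M$, is due to Fetcu, Loubeau, Montaldo and Oniciuc
\cite[Theorem~3.3]{FLMO}, who built on it their examples of Clifford
type. Their proof, the only one we know of, expands the rough Laplacian
of a horizontal lift in an adapted frame. It then brings in the
curvature tensors of both ambient spaces and the known relation between
the two tension fields.

The aim of this note is to obtain the same theorem directly from
\eqref{eq:first}. The idea is that the energy density of an equivariant
map $M\to\s^{2n+1}$ differs from that of its quotient by a constant plus
a square, and that this square vanishes for the inclusion.

The tools are classical. Testing only against equivariant variations is
an elementary case of Palais' principle of symmetric criticality
\cite{P}, which was used for the bienergy by Montaldo and Ratto
\cite{MR}. The splitting of the energy is that of Kaluza--Klein theory,
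and Proposition~\ref{prop:tension} below is a form of the Lorentz
equation for maps into a principal bundle (see \cite{BLT} for a general
treatment). What we add is the observation that the bitension formula
follows from this equation by a single differentiation. Apart from
\eqref{eq:first} and the basic properties of the Hopf map, everything we
use is proved below.

The note has two parts. In Section~\ref{sec:energy} we compare the
tension field of an equivariant map with that of its quotient. In
Section~\ref{sec:bitension} we deduce the bitension formula
(Theorem~\ref{thm:main}) and observe that the argument applies to any
circle bundle with a connection metric.

\section{The Hopf fibration and equivariant maps}\label{sec:energy}

Let $\jr$ be multiplication by $\mathrm i$ in
$\C^{n+1}=\mathbb R^{2n+2}$, and let $\xi(p)=-\jr p$ be the Hopf vector
field of the unit sphere $\s^{2n+1}$. For a vector $U$ tangent to the
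sphere, $\Phi U$ denotes the component of $\jr U$ tangent to the sphere.
We give $\cp^n$ the Fubini--Study metric of holomorphic sectional
curvature $4$. Then $\pi$ is a Riemannian submersion whose fibres, the
orbits of the unit complex numbers, all have the same length $\ell$.

Fix a submanifold $\bar M$ of $\cp^n$, put $M=\pi^{-1}(\bar M)$, and
denote the inclusions by $\ic$ and $\is$. For the induced metrics,
$\pi:M\to\bar M$ is again a Riemannian submersion. In particular,
$\int_Mu\circ\pi=\ell\int_{\bar M}u$ for every compactly supported
smooth function $u$ on $\bar M$.

We regard maps $M\to\s^{2n+1}$, and vector fields along them, as
$\C^{n+1}$-valued functions on $M$. Such a function $F$ is
{\it equivariant} if $F(\lambda p)=\lambda F(p)$ whenever $|\lambda|=1$.
An equivariant map $\varphi$ has a quotient $\bphi$,
$$
\begin{CD}
M @>\varphi>> \s^{2n+1}\\
@V\pi VV @VV\pi V\\
\bar M @>\bphi>> \cp^n,
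\end{CD}
$$
and a vector field $\bar V$ along $\bphi$ has a horizontal lift
$\bar V^H$ along $\varphi$, which is equivariant. The circle acts by
isometries commuting with $\varphi$ and $\jr$, so all vector fields
constructed from $\varphi$, $\jr$ and the metrics, such as
$\tau(\varphi)$ and $\tau_2(\varphi)$, are equivariant too.

A {\it test field} will be a compactly supported equivariant vector
field $W$ along $\varphi$. An equivariant field $D$ along $\varphi$ with
$\int_M\langle D,W\rangle=0$ for all test fields is zero, as one sees by
taking $W=(\chi\circ\pi)D$ with $\chi\geq0$ a bump function on $\bar M$.
Each test field is the variation field of the equivariant maps
$$
\varphi_t=\frac{\varphi+tW}{|\varphi+tW|},
$$
whose quotients $\bphi_t$ have variation field $d\pi(W)$. Applying
\eqref{eq:first} to $\varphi_t$ and to $\bphi_t$, and subtracting, we get
\begin{align}
\frac12\int_M\ddt\big(|d\varphi_t|^2-|d\bphi_t|^2\circ\pi\big)
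&=-\int_M\langle\tau(\varphi)-\tau(\bphi)^H,W\rangle,\label{eq:E}\\
\frac12\int_M\ddt\big(|\tau(\varphi_t)|^2-|\tau(\bphi_t)^H|^2\big)
&=\int_M\langle\tau_2(\varphi)-\tau_2(\bphi)^H,W\rangle.\label{eq:E2}
\end{align}

The vertical part of $d\varphi$ is described by the vector field
$Y_\varphi$ on $M$ defined by
$$
\langle\xi+Y_\varphi,X\rangle=\langle\xi\circ\varphi,d\varphi(X)\rangle,
\qquad X\in TM.
$$
Clearly $Y_{\is}=0$. Equivariance gives $d\varphi(\xi)=\xi\circ\varphi$,
so $Y_\varphi\perp\xi$, and Pythagoras' theorem yields
\begin{equation}\label{eq:pyth}
|d\varphi|^2-|d\bphi|^2\circ\pi=|\xi+Y_\varphi|^2=1+|Y_\varphi|^2.
\end{equation}
We write $\dot Y$ for the derivative of $Y_{\varphi_t}$ at $t=0$.

\begin{lemma}\label{lem:parts}
For every test field $W$ and every vector field $X$ on $M$,
$$
\int_M\langle\dot Y,X\rangle=\int_M\langle P_\varphi(X),W\rangle,
\qquad\text{where}\quad
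P_\varphi(X)=2\Phi\,d\varphi(X)-(\di X)\,\xi\circ\varphi.
$$
\end{lemma}

\begin{proof}
Differentiating
$\langle\xi+Y_{\varphi_t},X\rangle=-\langle\jr\varphi_t,d\varphi_t(X)\rangle$
in $\C^{n+1}$, we find
$$
\langle\dot Y,X\rangle
=-\langle\jr W,d\varphi(X)\rangle-\langle\jr\varphi,dW(X)\rangle
=2\langle\jr\,d\varphi(X),W\rangle+X\langle\xi\circ\varphi,W\rangle.
$$
As $W$ is tangent to the sphere, $\jr$ may be replaced by $\Phi$ on the
right. It remains to integrate the last term by parts.
\end{proof}

\begin{proposition}\label{prop:tension}
Every equivariant map $\varphi:M\to\s^{2n+1}$ satisfies
$$
\tau(\varphi)-\tau(\bphi)^H=-P_\varphi(Y_\varphi).
$$
In particular, $\tau(\is)=\tau(\ic)^H$.
\end{proposition}

\begin{proof}
By \eqref{eq:pyth} and Lemma~\ref{lem:parts}, the left-hand side of
\eqref{eq:E} equals
$\int_M\langle\dot Y,Y_\varphi\rangle
=\int_M\langle P_\varphi(Y_\varphi),W\rangle$
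for every test field $W$.
\end{proof}

\section{The bitension field of a Hopf-tube}\label{sec:bitension}

We can now prove the formula of \cite[Theorem~3.3]{FLMO}. The component
of a vector tangent to $M$ is denoted by $(\,\cdot\,)^\top$.

\begin{theorem}\label{thm:main}
For any real submanifold $\bar M$ of $\cp^n$, the inclusion $\ic$ of
$\bar M$ and the inclusion $\is$ of its Hopf-tube $M$ in $\s^{2n+1}$
satisfy
\begin{equation}\label{eq:main}
(\tau_2(\ic))^H=\tau_2(\is)-4\jr(\jr\tau(\is))^\top
+2\di\big((\jr\tau(\is))^\top\big)\xi.
\end{equation}
\end{theorem}

\begin{proof}
Put $\tau=\tau(\is)=\tau(\ic)^H$ and $Z=(\jr\tau)^\top$, and let $W$ be
a test field along $\varphi=\is$. By Proposition~\ref{prop:tension},
$$
|\tau(\varphi_t)|^2-|\tau(\bphi_t)^H|^2
=-\big\langle P_{\varphi_t}(Y_{\varphi_t}),\,
\tau(\varphi_t)+\tau(\bphi_t)^H\big\rangle.
$$
Since $Y_{\is}=0$, the first factor on the right is
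$tP_{\is}(\dot Y)+O(t^2)$, while the second is $2\tau+O(t)$. As
$\tau\perp\xi$, it follows that
$$
\frac12\,\ddt\big(|\tau(\varphi_t)|^2-|\tau(\bphi_t)^H|^2\big)
=-\langle P_{\is}(\dot Y),\tau\rangle
=-2\langle\jr\dot Y,\tau\rangle=2\langle\dot Y,Z\rangle.
$$
Integrating, we obtain from \eqref{eq:E2} and Lemma~\ref{lem:parts}
$$
\int_M\langle\tau_2(\is)-\tau_2(\ic)^H,W\rangle
=2\int_M\langle P_{\is}(Z),W\rangle.
$$
This holds for every test field, hence
$$
\tau_2(\is)-\tau_2(\ic)^H=2P_{\is}(Z)=4\Phi Z-2(\di Z)\xi.
$$
Finally, $\Phi Z=\jr Z$, because at each $p\in M$ we have
$\langle\jr Z,p\rangle=\langle Z,\xi\rangle=\langle\jr\tau,\xi\rangle
=-\langle\tau,p\rangle=0$.
\end{proof}

\begin{remark}
Two cases of \eqref{eq:main} are used in the applications of
\cite{FLMO}.
\begin{itemize}
\item[(i)] When $\jr\tau(\is)$ is normal to $M$, we have $Z=0$ and
$\tau_2(\ic)^H=\tau_2(\is)$.
\item[(ii)] When $\jr\tau(\is)$ is tangent to $M$ and divergence-free,
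we have $\jr Z=-\tau(\is)$ and $\tau_2(\ic)^H=\tau_2(\is)+4\tau(\is)$.
\end{itemize}
\end{remark}

\begin{remark}
The proof depends neither on the geometry of $\cp^n$ nor on $\ic$ being
an immersion. Let $\pi:N\to(\bar N,\bar h)$ be a principal circle bundle
with fundamental vector field $\xi$, connection form $\theta$ and metric
$\pi^*\bar h+\theta^2$, and define $\Phi$ by
$d\theta(U,V)=2\langle U,\Phi V\rangle$. Given a smooth map
$\bar\psi:(\bar M,\bar g)\to\bar N$, let $\psi:M\to N$ be the natural
map from the pull-back bundle, and give $M$ the metric
$\pi^*\bar g+(\psi^*\theta)^2$. Then
$$
\tau_2(\bar\psi)^H=\tau_2(\psi)-4\Phi\,d\psi(Z)+2(\di Z)\,\xi\circ\psi,
\qquad\text{where}\quad
\langle Z,X\rangle=\langle\Phi\tau(\psi),d\psi(X)\rangle.
$$
To see this, take $\varphi_t=\exp_\varphi(tW)$ for small $t$. The
computation in Lemma~\ref{lem:parts} is replaced by Cartan's formula,
$$
\langle\dot Y,X\rangle=\ddt(\varphi_t^*\theta)(X)
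=d\theta(W,d\varphi(X))+X(\theta(W))
=2\langle\Phi\,d\varphi(X),W\rangle+X\langle\xi\circ\varphi,W\rangle.
$$
Since $Y_\psi=0$, the rest of the argument is unchanged, with $\psi$ in
place of $\is$ and $\Phi\,d\psi(\dot Y)$ in place of $\jr\dot Y$. It gives
$\tau_2(\psi)-\tau_2(\bar\psi)^H=2P_\psi(Z)$, which is the stated
formula.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLT} H.~Benziadi, A.~L\'opez Almorox, C.~Tejero Prieto,
{\it Harmonic maps into principal bundles and generalized magnetic
maps}, arXiv:2511.08413.

\bibitem{ES} J.~Eells, J.H.~Sampson,
{\it Harmonic mappings of Riemannian manifolds},
Amer. J. Math. 86 (1964), 109--160.

\bibitem{FLMO} D.~Fetcu, E.~Loubeau, S.~Montaldo, C.~Oniciuc,
{\it Biharmonic submanifolds of $\cp^n$},
Math. Z. 266 (2010), 505--531; arXiv:0902.0268.

\bibitem{FO} D.~Fetcu, C.~Oniciuc,
{\it On the geometry of biharmonic submanifolds in Sasakian space
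forms}, arXiv:0809.3093.

\bibitem{I} J.~Inoguchi,
{\it Submanifolds with harmonic mean curvature vector field in contact
$3$-manifolds}, Colloq. Math. 100 (2004), 163--179.

\bibitem{J} G.Y.~Jiang,
{\it $2$-harmonic maps and their first and second variational formulas},
Chinese Ann. Math. Ser. A 7 (1986), 389--402.

\bibitem{L} H.B.~Lawson,
{\it Rigidity theorems in rank-$1$ symmetric spaces},
J. Differential Geom. 4 (1970), 349--357.

\bibitem{MR} S.~Montaldo, A.~Ratto,
{\it A general approach to equivariant biharmonic maps},
Mediterr. J. Math. 10 (2013), 1127--1139.

\bibitem{O} Y.-L.~Ou,
{\it Biharmonic hypersurfaces in Riemannian manifolds},
Pacific J. Math. 248 (2010), 217--232.

\bibitem{P} R.S.~Palais,
{\it The principle of symmetric criticality},
Comm. Math. Phys. 69 (1979), 19--30.

\bibitem{Z} W.~Zhang,
{\it New examples of biharmonic submanifolds in $\cp^n$ and
$\s^{2n+1}$}, arXiv:0705.3961.

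\end{thebibliography}

\end{document}
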